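\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Cl}{C\!\ell}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\vol}{\mathrm{vol}}
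\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\arraystretch}{1.25}

\begin{document}
\title[A trace identity for extended translation algebras]
{A trace identity for the prolongations\\ of extended translation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tanaka prolongations, extended translation algebras, pseudo $H$-type algebras, Clifford modules}
\subjclass[2020]{17B70, 15A66, 53C30, 58A30}

\begin{abstract}
Let $\m=V+W$ be an extended translation algebra, built from a real or complex quadratic space $V$ and a Clifford module $W$. Altomani and Santi classified the Tanaka prolongations $\g$ of these algebras by means of the lists of graded simple Lie algebras. We give a short direct proof of their classification. Computing one trace in two ways shows that $\dim W=8(\dim V-6)$ whenever $\dim V\geq5$ and $\g_1\neq0$, and this leaves only $\mathrm F_4$ and $\mathrm E_6$. For $\dim V=3,4$, a single construction over the even Clifford algebra gives $\g$ in every signature. The proof does not require $W$ to be irreducible.
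\end{abstract}
\maketitle

\section{Introduction}
Let $(V,(\cdot,\cdot))$ be a nondegenerate quadratic space of dimension $n\geq1$ over $\K=\R$ or $\C$. Its Clifford algebra $\Cl(V)$ is defined by the relations $v^2=-(v,v)$, and $W$ will stand for a direct sum of $N\geq 1$ irreducible $\Cl(V)$-modules.

\begin{definition}\label{def}
Suppose that $\beta$ is a nondegenerate bilinear form on $W$ such that, for a sign $\epsilon$ and all $v\in V$, $s,t\in W$,
\begin{equation}\label{beta}
\beta(s,t)=-\epsilon\beta(t,s),\qquad \beta(vs,t)=\epsilon\beta(s,vt).
\end{equation}
The associated \emph{extended translation algebra} is the graded Lie algebra $\m$ with $\m_{-2}=V$, $\m_{-1}=W$ and $([s,t],v)=\beta(vs,t)$.
\end{definition}

The $\so(V)$-invariance of $\beta$, which is part of the definition in \cite{AS1}, follows from \eqref{beta}. These algebras are negative parts of the extended Poincar\'e algebras of Alekseevsky and Cort\'es \cite{AC}. For $\K=\R$ and $\epsilon=-1$ they are the $H$-type and pseudo $H$-type algebras of \cite{Ka,Ci}. A distribution with symbol $\m$ is called an extended Poincar\'e structure, and its maximally homogeneous model is determined by the maximal transitive prolongation $\g=\m+\g_0+\g_1+\cdots$ of Tanaka \cite{Ta}.

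In \cite[Theorems 3.1, 3.6, 5.1, 5.2]{AS1}, Altomani and Santi listed the simple Lie algebras that occur as $\g$ and determined $\g$ in all cases with $N=1$. For $n\geq 3$, they obtain $\dim\g<\infty$ from the finiteness criterion of Tanaka and Serre, and they study the radical to show that either $\g_1=0$ or $\g$ is simple. This alternative was extended from $N=1$ to all $N$ in \cite[Remark 3.2]{AS2}. They then inspect the Dynkin and Satake diagrams of depth two and compare the candidates, signature by signature, with the bilinear forms tabulated in \cite{AC}. Three signatures need further long computations, which are not reproduced there.

Later work also passes through the list of simple Lie algebras. Kaplan and Subils \cite{KS} treat $H$-type algebras by examining restricted root systems. In \cite{FGMMV} the gradations of depth two are compared with pseudo $H$-type algebras, and the exceptional prolongations are identified by computer. Yatsui \cite{Yt} gives models over composition algebras, and relies on \cite{AS1,AS2} for the completeness of the list.

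\smallskip

The aim of this paper is to derive the classification from the linear equations that define $\g$. For $n\geq3$ and any $N$, the result is that $\g$ is simple if
\[
n=3,\qquad n=4,\qquad (n,\dim W)=(7,8)\qquad\text{or}\qquad (n,\dim W)=(8,16),
\]
of type $\mathrm C$, $\mathrm A$, $\mathrm F_4$, $\mathrm E_6$ respectively, and that $\g=\m+\g_0$ otherwise (Theorems \ref{vanishing}, \ref{complex} and \ref{real}). The new step is Theorem \ref{trace}: if $n\geq5$ and $\g_1\neq0$, then
\[
\dim W=8(n-6).
\]
It is proved by conjugating the Jacobi identity by $e_1e_2$ and by $e_1e_2e_3e_4$, where $e_i$ are orthonormal vectors, and comparing the two traces. This replaces both the study of the radical and the inspection of diagrams. The general idea of contracting a cubic spinor identity to constrain dimensions comes from supersymmetry, see e.g.\ \cite{AETW}, and \cite{dWTN} for such identities in connection with the exceptional Lie algebras.

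For $n=3,4$ we build $\g$ directly from the given $\m$, so no normal forms for $\beta$ are needed and no signature requires a separate computation of $\g$. The finiteness criterion is replaced by a direct check that $\g_3=0$. Apart from linear algebra, we use only textbook facts, recalled where they are needed: the irreducible Clifford modules, Weyl's theorem, the exterior squares of the spinor modules for $n=7,8$, the root systems and real forms of $\mathrm F_4$ and $\mathrm E_6$, and the prolongation of the Heisenberg algebra.

\smallskip

Section \ref{sec:prol} proves the trace identity and the vanishing of $\g_1$. Section \ref{sec:simple} identifies the simple prolongations, and Section \ref{sec:low} treats $n=1,2$. The statements for $N=1$ are collected in Section \ref{sec:N1}.

\section{The prolongation and the trace identity.}\label{sec:prol}

Fix an orthogonal basis $e_1,\dots,e_n$ of $V$ with $(e_i,e_i)=\pm1$, all signs being positive if $\K=\C$. A \emph{monomial} of degree $k$ is a product $e_{i_1}\cdots e_{i_k}$ with $i_1<\dots<i_k$. We put $\vol=e_1\cdots e_n$, and write $B$ for the even part of $\Cl(V)$. Transposes with respect to $\beta$ and $(\cdot,\cdot)$ are denoted by ${}^T$. Two observations will be used repeatedly.
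\begin{enumerate}
\item[(C1)] A monomial $c$ of degree $k$ satisfies ${}^Tc=\epsilon^k(-1)^{k(k-1)/2}c$. Hence the form $\beta(cs,t)$ is skew if $k\equiv1$ and symmetric if $k\equiv3\pmod 4$.
\item[(C2)] An even monomial $c\neq1$ has trace zero on $W$, since it anticommutes with each of its factors.
\end{enumerate}
For an irreducible $\Cl(V)$-module $S$ we have, by \cite[Ch.~I, \S\S4--5]{LM}:
\begin{enumerate}
\item[(C3)] If $\K=\C$, then $\dim S=2^{\lfloor n/2\rfloor}$. The action identifies $\operatorname{End}S$ with $\Cl(V)$ for $n$ even, and with $B$ for $n$ odd.
\item[(C4)] If $\K=\R$ and $\sign V=(p,q)$, with $p$ positive squares, then $\dim S=2^{\lfloor n/2\rfloor}$ for $p-q\equiv0,-1,-2\pmod 8$, and $\dim S=2^{\lfloor n/2\rfloor+1}$ otherwise.
\end{enumerate}

The maximal transitive prolongation $\g$ is constructed inductively \cite[\S5]{Ta}. One sets $\g_i=\m_i$ for $i<0$. For $i\geq0$, $\g_i$ is the space of linear maps $X\colon\m\to\sum_{j<i}\g_j$ of degree $i$ such that
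\[
X[x,y]=[Xx,y]+[x,Xy],
\]
and $[X,x]=Xx$. The construction commutes with complexification. As $[W,W]=V$, the algebra $\g$ is \emph{transitive}: no nonzero element of degree $i\geq0$ commutes with $W$. In particular $\g_i=0$ implies $\g_{i+1}=0$ for $i\geq 0$. Every transitive graded Lie algebra with negative part $\m$ is a graded subalgebra of $\g$.

When $n\geq3$ we use, as in \cite{Co,AS1}, the bilinear form
\begin{equation}\label{alpha}
\alpha(s,t)=\beta(\nu s,t),\qquad \nu=e_1e_2e_3 .
\end{equation}
It is nondegenerate, and symmetric by (C1).

\subsection{The component $\g_0$}
The following decomposition is \cite[Theorem 2.3]{AS1}. The trace in its proof is the infinitesimal form of a determinant argument familiar for pseudo $H$-type algebras, cf.\ \cite{FM}. Let $E\in\g_0$ be the grading element, and $\h_0$ the ideal of the elements of $\g_0$ that vanish on $V$.

\begin{theorem}\label{g0}
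One has $\g_0=\so(V)\oplus\K E\oplus\h_0$, a direct sum of ideals. If $n\geq3$, then $\h_0$ consists of the $B$-linear $\alpha$-skew endomorphisms of $W$.
\end{theorem}
\begin{proof}
Endomorphisms $A$ of $V$ and $D$ of $W$ form a derivation of $\m$ exactly when
\begin{equation}\label{der}
{}^T\!A(v)=vD+{}^TDv\quad\text{in }\operatorname{End}W,\text{ for all }v\in V.
\end{equation}
Multiplying by $v$ and taking traces gives $(Av,v)\dim W=2(v,v)\tr D$. Thus $A\in\so(V)\oplus\K\,\mathrm{Id}$. Conversely, \eqref{der} has the solutions
\begin{equation}\label{lifts}
D=1,\ \ Av=2v\qquad\text{and}\qquad D=e_ie_j,\ \ Av=e_ie_jv-ve_ie_j\quad(i<j).
\end{equation}
They span $\K E\oplus\so(V)$, which is therefore a complement to $\h_0$.

If $D\in\h_0$, then $e_iD=-{}^TDe_i$, and multiplying by $e_i$ on both sides gives $De_i=-e_i{}^TD$. So $D$ commutes with all $e_ie_j$, hence with $B$ and $\so(V)$. Finally, if $D$ is any $B$-linear map and $n\geq 3$, then $vD+{}^TDv=(\nu D+{}^TD\nu)\nu^{-1}v$. This vanishes for all $v$ if and only if $D$ is $\alpha$-skew.
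\end{proof}

\subsection{The components of positive degree}
For $X\in\g_1$ and $s\in W$ we write $X_s=[X,s]\in\g_0$. The Jacobi identity gives
\begin{equation}\label{jacobi}
X_sv=[Xv,s],\qquad X_st-X_ts=X[s,t]\qquad(v\in V,\ s,t\in W).
\end{equation}
Parts (1) and (2) of the next lemma are Lemma 2.5 and Theorem 2.4(2) of \cite{AS1}. The proof uses twice that an expression in three variables vanishes if it is symmetric in the first two and skew in the last two.

\begin{lemma}\label{positive}
Let $n\geq3$.
\begin{enumerate}
\item For each $X\in\g_1$ there is $a\in W$ with $Xv=va$ for all $v\in V$.
\item An element of $\g_i$, $i\geq1$, that commutes with $V$ is zero.
\item $\g_3=0$. In particular, $\g$ is finite dimensional.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $X_s|_V\in\so(V)\oplus\K\,\mathrm{Id}$ depends linearly on $s$, there is $a\in W$ with $(X_sv,v)=-(v,v)\beta(a,s)$. By \eqref{jacobi}, the left hand side is $\beta(v\,Xv,s)$. Hence $v\,Xv=v^2a$. So $Xv=va$ for non-isotropic $v$, and by linearity for all $v$.

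(2) Let $i=1$ and $XV=0$. By \eqref{jacobi}, $X_s\in\h_0$ and $X_st=X_ts$. Then $\alpha(X_st,u)$ is symmetric in $s,t$ and skew in $t,u$, so $X=0$. For $i>1$, apply induction to the elements of $[X,W]$.

(3) Let $X\in\g_3$, and let $a_i$ correspond to $[X,e_i]\in\g_1$ as in (1). Then $e_ja_i=[[X,e_i],e_j]$ is symmetric in $i,j$. For distinct indices, $e_ke_ja_i$ is thus symmetric in $i,j$ and skew in $j,k$. So all $a_i$ vanish, and two applications of (2) give $X=0$.
\end{proof}

We can now recognize $\g$ from any simple model. The argument is standard, cf.\ \cite[Theorem 3.21]{MN}.

\begin{proposition}\label{recognition}
Let $n\geq3$. If $\fs$ is a finite dimensional simple graded Lie algebra with negative part $\m$, then $\g=\fs$.
\end{proposition}
\begin{proof}
An element of $\fs_i$, $i\geq0$, that commutes with $W$ commutes with $\m$. It therefore generates an ideal contained in $\sum_{j\geq0}\fs_j$, and is zero. Hence $\fs$ is transitive and $\fs\subset\g$. Moreover $E\in\fs$, because derivations of $\fs$ are inner.

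By Weyl's theorem, $\g=\fs+\fk$ for a complementary $\fs$-submodule $\fk$. The eigenvalues of $E$ on $\fk$ are nonnegative, and their sum is zero since $E\in[\fs,\fs]$. Thus $\fk\subset\g_0$ and $[\fk,W]\subset\fk\cap W=0$, so $\fk=0$.
\end{proof}

\subsection{The trace identity}
We come to the main step.

\begin{theorem}\label{trace}
If $n\geq5$ and $\g_1\neq0$, then $\dim W=8(n-6)$.
\end{theorem}
\begin{proof}
We may assume $\K=\C$. Then $e_i^2=-1$, so $\beta(e_is,e_it)=\beta(t,s)$ and even monomials preserve $\beta$.

Let $0\neq X\in\g_1$. By Lemma \ref{positive}, $Xv=va$ with $a\neq0$. The first equation in \eqref{jacobi} reads $(X_se_i,e_j)=\beta(e_je_ia,s)$. The derivations $1$ and $e_ie_j$ of \eqref{lifts} send $e_i$ to $2e_i$ and $2e_j$ respectively. Therefore $X_s$ acts on $W$ as
\[
X_s=H_s-\tfrac12\sum_c\beta(ca,s)\,c,\qquad H_s\in\h_0,
\]
where $c$ runs over $1$ and the $e_ie_j$ with $i<j$. As $[s,t]=\sum_i\beta(e_is,t)e_i$, the second equation in \eqref{jacobi} becomes
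\[
H_ts=H_st-\tfrac12\sum_c\beta(ca,s)\,ct+\tfrac12\sum_c\beta(ca,t)\,cs-\sum_i\beta(e_is,t)\,e_ia .
\]

Let $d=e_1\cdots e_k$, with $k=2$ or $k=4$. Replace $s$ by $d^{-1}s$ and multiply by $d$. The left hand side does not change, because $H_t$ commutes with $B$. Hence
\begin{equation}\label{four}
\begin{split}
H_ts={}&dH_{d^{-1}s}\,t-\tfrac12\sum_c\beta(ca,d^{-1}s)\,dc\,t\\
&+\tfrac12\sum_c\beta(ca,t)\,dcd^{-1}s-\sum_i\beta(e_id^{-1}s,t)\,de_ia .
\end{split}
\end{equation}
We have $d^{-1}=(-1)^{k/2}d$ and $de_id^{-1}=\chi_ie_i$, where $\chi_i=-1$ for $i\leq k$ and $\chi_i=1$ for $i>k$. Thus $\sum_i\chi_i=n-2k$.

Fix $s$ and regard the four terms on the right of \eqref{four}, with their signs, as linear maps of $t\in W$. We compute their traces, recalling that $t\mapsto\beta(x,t)y$ has trace $\beta(x,y)$.
\begin{enumerate}
\item The invertible element $e_1e_5$ anticommutes with $d$ and commutes with $\h_0$. So the first term has trace $0$.
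\item By (C2), only $c=d$ contributes to the second trace. This trace is $0$ for $k=4$. For $k=2$ we have $d^2=-1$, and it is $-\frac12\beta(a,s)\dim W$.
\item The third trace is
\[
\tfrac12\Big(1+\sum_{i<j}\chi_i\chi_j\Big)\beta(a,s)=\tfrac14\big((n-2k)^2-n+2\big)\beta(a,s).
\]
\item Since $e_id^{-1}=(-1)^{k/2}\chi_i\,de_i$ and $\beta(de_is,de_ia)=\beta(a,s)$, the fourth trace is $-(-1)^{k/2}(n-2k)\beta(a,s)$.
\end{enumerate}
Adding up, first for $k=2$ and then for $k=4$, we obtain
\begin{equation}\label{two}
\begin{split}
4\tr(t\mapsto H_ts)&=(n^2-5n+2-2\dim W)\,\beta(a,s)\\
&=(n^2-21n+98)\,\beta(a,s).
\end{split}
\end{equation}
Choosing $s$ with $\beta(a,s)\neq0$ gives $2\dim W=16n-96$.
\end{proof}

\begin{remark}
The values $n=7,8,10,14$ give $\dim W=8,16,32,64$. These are the dimensions of the gradations of $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_7$, $\mathrm E_8$ in \cite[Table 1]{AS1}. The last coefficient in \eqref{two} is $(n-7)(n-14)$, in agreement with $\h_0=0$ for $\mathrm F_4$ and $\mathrm E_8$.
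\end{remark}

To discard $n=10$ we use the restriction on $n$ that is part of the $N=1$ classification. It is contained in the results of \cite{AC}. We prove it by the classical count of symmetric and skew products of gamma matrices (see e.g.\ \cite{VP}).

\begin{lemma}\label{parity}
If $\K=\C$ and $N=1$, then $n\not\equiv1,2,3\pmod 8$.
\end{lemma}
\begin{proof}
Suppose $4\nmid n$. Let $F$ be the space of the forms $\beta(cs,t)$ with $c\in\Cl(V)$ odd. By (C3), the odd monomials give a basis of $F$. By (C1), the exchange of $s$ and $t$ acts on $F$ with trace
\[
-\tbinom n1+\tbinom n3-\tbinom n5+\dots=-\operatorname{Im}(1+\sqrt{-1})^n=-2^{n/2}\sin(n\pi/4).
\]
If $n$ is odd, (C3) shows that $F=(W\otimes W)^*$. If $n\equiv2\pmod4$, then ${}^T\vol=-\vol$, so the two eigenspaces $W^\pm$ of $\vol$ are isotropic. The odd elements act as all the maps that interchange $W^+$ and $W^-$, whence $F=(W^+\otimes W^+)^*\oplus(W^-\otimes W^-)^*$. In both cases the exchange has trace $\dim W>0$. Thus $\sin(n\pi/4)<0$.
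\end{proof}

\begin{theorem}\label{vanishing}
If $n\geq5$ and $(n,\dim W)\neq(7,8),(8,16)$, then $\g=\m+\g_0$.
\end{theorem}
\begin{proof}
We may assume $\K=\C$. If $\g_1\neq0$, then $2^{\lfloor n/2\rfloor}N=8(n-6)$. For $n\geq12$ the left hand side is too large. For $5\leq n\leq11$ the only solutions are $N=1$ and $n=7,8,10$, and Lemma \ref{parity} excludes $n=10$.
\end{proof}

\section{The simple prolongations.}\label{sec:simple}
We show that $\g$ is simple in all the cases with $n\geq 3$ left open by Theorem \ref{vanishing}, and we identify it. Our notation is such that $\fsp(k,\K)$ acts on $\K^{2k}$.

\subsection{Two constructions}
Let $n=3$ or $4$. Order the basis so that $e_1,e_2,e_3$ have the same sign, if this is possible. The elements $1,e_1e_2,e_1e_3,e_2e_3$ span a quaternion algebra $Q$. It is $\HH$ if $\K=\R$ and the three signs agree, and $M_2(\K)$ otherwise. For $n=3$ we have $B=Q$. For $n=4$ we have $B=Q+Q\,\vol$, where $\vol$ is central in $B$ and $\vol^2=\prod_i(e_i,e_i)$.

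Extend the conjugation of $Q$ to an anti-automorphism $*$ of $B$ by setting $\vol^*=-\vol$ when $n=4$. The space $B^-=\{b\in B\mid b^*=-b\}$ is spanned by $e_1e_2$, $e_1e_3$, $e_2e_3$ and, when $n=4$, by $\vol$. Therefore
\begin{equation}\label{skew}
B^-=\nu^{-1}V,\qquad ([s,t],v)=\alpha(\nu^{-1}v\,s,t).
\end{equation}

By an \emph{orthogonal $B$-module} we mean a $B$-module $M$ with a nondegenerate symmetric $\K$-bilinear form for which $b^*$ is the adjoint of $b$. Let $\fu(M)$ be the Lie algebra of its skew $B$-linear endomorphisms. By \eqref{skew} the elements of $B^-$ are $\alpha$-skew, and they generate $B$. So $(W,\alpha)$ is an orthogonal $B$-module, and $\fu(W)=\h_0$ by Theorem \ref{g0}. The possibilities for $\fu(M)$ are these:
\begin{equation}\label{unitary}
\begin{array}{|c|c|c|c|}
\hline
V&B&M&\fu(M)\\
\hline\hline
\R^{3,0},\ \R^{0,3}&\HH&\text{signature }(4r,4r')&\fsp(r,r')\\
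\R^{2,1},\ \R^{1,2},\ \C^3&M_2(\K)&\text{dimension }4k&\fsp(k,\K)\\
\R^{3,1},\ \R^{1,3}&\HH\otimes\C=M_2(\C)&\text{signature }(4r,4r')&\fu(r,r')\\
\R^{4,0},\ \R^{0,4}&\HH\oplus\HH&\text{dimension }8k&\gl(k,\HH)\\
\R^{2,2},\ \C^4&M_2(\K)\oplus M_2(\K)&\text{dimension }4k&\gl(k,\K)\\
\hline
\end{array}
\end{equation}
Indeed, in the first row the form is the real part of a quaternionic Hermitian form. In the second, $*$ is the adjoint for the area form of $\K^2$, so $M=\K^2\otimes U$ with $U$ symplectic. In the third, $*$ is the conjugate transpose, so $M=\C^2\otimes_\C U$ with $U$ Hermitian. In the last two rows $*$ exchanges the summands of $B$. Then $M$ is a sum of two isotropic $Q$-modules in duality, and $\fu(M)$ is the endomorphism algebra of one of them.

We now add a hyperbolic plane over $B$. This is the classical way to describe a parabolic subalgebra of a unitary Lie algebra; see \cite{Al} for a general version, and \cite{KS,Yt} for related models. Let $\widehat W=B\oplus W\oplus B$ be the orthogonal $B$-module with the form
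\[
\langle(x,s,y),(x',s',y')\rangle=\tau(x^*y'+y^*x')+\alpha(s,s'),
\]
where $\tau(b)$ is the coefficient of the monomial $1$ in $b$. Note that $\tau(b^*)=\tau(b)$, and that $\tau(bb')$ is symmetric and nondegenerate on $B$ and on $B^-$. We grade $\fu(\widehat W)$ by giving the three summands of $\widehat W$ the degrees $1,0,-1$.

\begin{proposition}\label{classical}
If $n=3$ or $4$, then $\g$ is the derived algebra of $\fu(\widehat W)$, and it is simple.
\end{proposition}
\begin{proof}
Put $\xi=(1,0,0)$. For each $s\in W$ there is exactly one $T_s\in\fu(\widehat W)_{-1}$ with $T_s\xi=s$: its component $B\to W$ is $x\mapsto xs$, and its component $W\to B$ is minus the adjoint of this map. For $x=\nu^{-1}v\in B^-$ we get
\[
\langle[T_s,T_t]\xi,x\xi\rangle=-\alpha(t,xs)+\alpha(s,xt)=-2([s,t],v).
\]
The elements $Z\in\fu(\widehat W)_{-2}$ are the maps $(x,s,y)\mapsto(0,0,xz)$ with $z\in B^-$. By \eqref{skew}, the rule $\langle Z\xi,\nu^{-1}v\,\xi\rangle=-2(w,v)$ for all $v\in V$ defines a linear bijection $Z\mapsto w$ onto $V$. It takes $[T_s,T_t]$ to $[s,t]$. Hence the negative part of $\fu(\widehat W)$ is $\m$.

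By \eqref{unitary}, $\fu(\widehat W)$ is the sum of a simple ideal and of its center. The center has degree $0$, since $\fu(\widehat W)$ contains the grading operator of $\widehat W$. Now apply Proposition \ref{recognition}.
\end{proof}

The second construction, also classical (cf.\ \cite{Ha,AC}), provides all the examples that we need.

\begin{lemma}\label{existence}
Let $\sign V=(p,q)$. Every real $\Cl(V)$-module carries a nondegenerate form satisfying \eqref{beta} with $\epsilon=-1$ if $p\equiv3$ or $q\equiv0\pmod4$, and one with $\epsilon=1$ if $p\equiv2$ or $q\equiv3\pmod 4$.
\end{lemma}
\begin{proof}
Averaging over a finite group gives a Euclidean product $\gamma$ preserved by all $e_i$. The positive basis vectors are then $\gamma$-skew, and the negative ones $\gamma$-symmetric. Put $\beta(s,t)=\gamma(cs,t)$, where $c$ is the product of the positive, respectively negative, basis vectors. Then $\beta(s,t)=\sigma\beta(t,s)$ and $\beta(vs,t)=\epsilon\beta(s,vt)$, where $(\sigma,\epsilon)$ is
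\[
\big((-1)^{p(p+1)/2},(-1)^p\big),\quad\text{respectively}\quad\big((-1)^{q(q-1)/2},(-1)^{q+1}\big).
\]
So $\sigma=-\epsilon$ for $p\equiv2,3$, respectively $q\equiv0,3\pmod 4$.
\end{proof}

\subsection{The complex case}
We describe a gradation by its crossed nodes, that is, by the simple roots of degree $1$, numbered as in \cite{Bo}. The other simple roots have degree $0$.

\begin{theorem}\label{complex}
Let $\m$ be a complex extended translation algebra with $n\geq3$. If $(n,\dim W)$ appears in the following table, then $\g$ is the simple graded Lie algebra indicated there. Otherwise $\g=\m+\g_0$. All the entries occur.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\g&\text{crossed nodes}&n&\dim W&N&\h_0\\
\hline\hline
\mathrm A_\ell,\ \ell\geq4&2,\ \ell-1&4&4N&\ell-3&\gl(N,\C)\\
\mathrm C_\ell,\ \ell\geq3&2&3&2N&2(\ell-2)&\fsp(N/2,\C)\\
\mathrm E_6&1,\ 6&8&16&1&\C\\
\mathrm F_4&4&7&8&1&0\\
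\hline
\end{array}
\]
\end{theorem}
\begin{proof}
For $n=3,4$, read $\h_0=\fu(W)$ and $\fu(\widehat W)$ from \eqref{unitary} and use Proposition \ref{classical}. In particular $4$ divides $\dim W$, so $N$ is even when $n=3$. Each summand $B$ of $\widehat W$ contributes two dimensions to the defining representation of $\fu(\widehat W)$. The gradation is thus given by three diagonal blocks, the outer ones of size $2$, and this gives the crossed nodes.

By Theorem \ref{vanishing}, it remains to treat $n=7,8$ with $N=1$. In orthonormal coordinates, the roots of $\fs=\mathrm F_4$ and $\fs=\mathrm E_6$ are
\begin{align*}
\mathrm F_4:&\quad\pm\lambda_i,\quad\pm\lambda_i\pm\lambda_j,\quad\tfrac12(\pm\lambda_0\pm\lambda_1\pm\lambda_2\pm\lambda_3)&&(0\leq i\neq j\leq3),\\
\mathrm E_6:&\quad\pm\lambda_i\pm\lambda_j,\quad\tfrac12(\pm\lambda_0\pm\dots\pm\lambda_4\pm\sqrt3\,\lambda_5)&&(0\leq i\neq j\leq4),
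\end{align*}
with an even number of minus signs in the last expression. Grade $\fs$ by twice the coefficient of $\lambda_0$. Then $\fs_0$ is $\so(7,\C)\oplus\C$, respectively $\so(8,\C)\oplus\C^2$. As $\so(n,\C)$-modules, $\fs_{-2}$ and $\fs_{-1}$ have the same weights as $V$ and $W$, so we may identify them with $V$ and $W$.

The bracket $\Lambda^2\fs_{-1}\to\fs_{-2}$ is nonzero, because $\lambda_1-\lambda_0$ is a sum of two roots of degree $-1$. Now $V$ occurs only once in
\[
\Lambda^2W\simeq V+\Lambda^2V\quad(n=7),\qquad\Lambda^2W\simeq V+2\Lambda^2V+\Lambda^3V\quad(n=8).
\]
Hence this bracket is proportional to that of $\m$, and $\g\simeq\fs$ by Proposition \ref{recognition}. The crossed nodes are those outside the unique subdiagram $\mathrm B_3$, respectively $\mathrm D_4$.

Finally, Lemma \ref{existence} and (C4) give real examples with $\dim W=4N$, $16$ and $8$ in signatures $(2,2)$, $(8,0)$ and $(7,0)$. Their complexifications realize the rows $\mathrm A_\ell$, $\mathrm E_6$ and $\mathrm F_4$. Restricting the Clifford action from $\C^4$ to $\C^3$ gives the row $\mathrm C_\ell$.
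\end{proof}

\subsection{The real case}
In the next statement, the gradation is always given by the Satake diagram of $\g$ with the crosses of Theorem \ref{complex}.

\begin{theorem}\label{real}
Let $\m$ be a real extended translation algebra with $n\geq3$. If $(\sign V,\dim W)$ appears in the following table, then $\g$ is simple and is given by the corresponding row. Otherwise $\g=\m+\g_0$. All the entries occur.
{\small
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{type}&\g&\sign V&\dim W&\h_0&\text{conditions}\\
\hline\hline
\mathrm{A\,I}&\fsl(N+4,\R)&(2,2)&4N&\gl(N,\R)&\\
\mathrm{A\,II}&\fsl(N+2,\HH)&(4,0),(0,4)&8N&\gl(N,\HH)&\\
\mathrm{A\,III}&\su(r+2,r'+2)&(3,1)&8N&\fu(r,r')&r+r'=2N,\ (\dagger)\\
\mathrm{A\,III}&\su(r+2,r'+2)&(1,3)&4N&\fu(r,r')&r+r'=N\\
\hline
\mathrm{C\,I}&\fsp(N+2,\R)&(2,1)&4N&\fsp(N,\R)&\\
\mathrm{C\,I}&\fsp(\frac N2+2,\R)&(1,2)&2N&\fsp(\frac N2,\R)&N\text{ even}\\
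\mathrm{C\,II}&\fsp(r+1,r'+1)&(3,0),(0,3)&4N&\fsp(r,r')&r+r'=N\\
\hline
\mathrm{E\,I}&\mathrm E_{6(6)}&(4,4)&16&\R&N=1\\
\mathrm{E\,II}&\mathrm E_{6(2)}&(3,5)&16&\R&N=1\\
\mathrm{E\,III}&\mathrm E_{6(-14)}&(7,1)&16&\R&N=1\\
\mathrm{E\,IV}&\mathrm E_{6(-26)}&(8,0),(0,8)&16&\R&N=1\\
\hline
\mathrm{F\,I}&\mathrm F_{4(4)}&(3,4)&8&0&N=1\\
\mathrm{F\,II}&\mathrm F_{4(-20)}&(7,0)&8&0&N=1\\
\hline
\end{array}
\]}%
Here $(\dagger)$ means that $r$ and $r'$ are equal or both even.
\end{theorem}
\begin{proof}
The values of $\dim W$ come from (C4). For $n=3,4$, the algebras $\h_0$ and $\g$ are given by \eqref{unitary} and Proposition \ref{classical}, since the summand $B\oplus B$ of $\widehat W$ has signature $(4,4)$, respectively $(8,8)$.

\smallskip\noindent\emph{The exceptional cases.}
Let $n\geq5$ and $\sign V=(p,q)$. By Theorem \ref{vanishing} we may assume $(n,\dim W)=(7,8)$ or $(8,16)$. By (C4), this requires $p-q\equiv0,-1,-2\pmod8$, which gives the seven signatures in the table. By Theorem \ref{complex}, $\g$ is a real form of $\mathrm F_4$ or $\mathrm E_6$. Such a form is determined by the number $\delta$ of positive squares minus the number of negative squares of its Killing form $\kappa$ \cite[Ch.~X, \S6]{He}. This is the number in parentheses in the table.

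Since $\kappa$ pairs $\g_i$ with $\g_{-i}$, we can compute $\delta$ on $\g_0$, where
\[
\kappa(c,c')=2\tr_W(cc')+2\tr_V(\ad c\,\ad c')+\tr_{\g_0}(\ad c\,\ad c').
\]
A basis of $\g_0$ is formed by the monomials $1$ and $e_ie_j$ of \eqref{lifts}, together with $\vol$ when $n=8$; the latter solves \eqref{der} with $A=0$. All three trace forms are diagonal in this basis. At a basis element $c$, the first has the sign of $c^2=\pm1$, and the other two have this sign or vanish. Now $(e_ie_j)^2=1$ for exactly $pq$ pairs $i<j$, and $\vol^2=(-1)^p$ when $n=8$. Summing the signs gives
\[
\delta=\frac{9-(p-q)^2}2\quad(n=7),\qquad\delta=\frac{10-(p-q)^2}2+(-1)^p\quad(n=8).
\]
These are the values in the table.

\smallskip\noindent\emph{Existence.}
Lemma \ref{existence} applies to every signature in the table except $(1,2)$. Examples with $\sign V=(1,2)$ and any even $N$ arise by restricting the Clifford action from $\R^{2,2}$. It remains to find the possible signatures $(4r,4r')$ of $\alpha$. Changing the sign of $\beta$ exchanges $r$ and $r'$, and we can form orthogonal sums of modules with the same $\epsilon$. For $\sign V=(3,0),(0,3),(1,3)$ an irreducible module has $r+r'=1$, so all pairs occur.

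For $\sign V=(3,1)$ we have $e_i\nu e_i=-\nu$ for all $i$, whence
\[
\alpha(e_is,e_it)=-\epsilon\,\alpha(s,t).
\]
If $\epsilon=1$, this forces $r=r'$. If $\epsilon=-1$, write $\alpha(s,t)=\gamma(Ps,t)$, with $\gamma$ as in the proof of Lemma \ref{existence}. The $\gamma$-symmetric operator $P$ commutes with all $e_i$, so its eigenspaces are $\Cl(V)$-modules. Their dimensions are multiples of $8$, and thus $r$ and $r'$ are even. Both values of $\epsilon$ occur with $\dim W=8$: apply Lemma \ref{existence} to $\R^{3,3}$ and restrict. Orthogonal sums then give all the pairs allowed by $(\dagger)$.
\end{proof}

\begin{remark}
Condition $(\dagger)$ is not stated in \cite[Theorem 3.6]{AS1}. It is vacuous for $N=1$. The algebras that it excludes, such as $\su(3,5)$, do occur in signature $(1,3)$, so the list of graded Lie algebras is the same as there.
\end{remark}

\section{The contact cases $\dim V=1,2$.}\label{sec:low}
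The maximal transitive prolongation of the Heisenberg algebra of dimension $2k+1$ over $\K$ is the contact algebra $\fc_k(\K)$. This is the infinite dimensional Lie algebra of polynomial contact vector fields on $\K^{2k+1}$ (see \cite{Ta,Ya}). The cases $n\leq 2$, treated in \cite[\S4]{AS1}, reduce to this fact.

\begin{proposition}\label{low}
If $n=1$, then $\dim W=2k$ and $\g=\fc_k(\K)$. If $n=2$, then $\dim W=4k$; in this case $\g$ is $\fc_k(\C)$, regarded as a real Lie algebra, if $V$ is real and definite, and $\fc_k(\K)\oplus\fc_k(\K)$ otherwise.
\end{proposition}
\begin{proof}
For $n=1$, $\m$ is a Heisenberg algebra. Let $n=2$ and $I=e_1e_2$. The algebra $B=\K+\K I$ is $\C$ if $V$ is real and definite, and $\K\oplus\K$ otherwise. Left multiplication by $I$ is a skew endomorphism of $V$, and
\[
([Is,t],v)=([s,t],vI)=-([s,t],Iv)=(I[s,t],v).
\]
So $\m$ is a Lie algebra over $B$. It is a complex Heisenberg algebra in the first case, and a sum of two Heisenberg algebras in the second. These two have the same dimension, as $e_1$ interchanges the eigenspaces of $I$ in $W$. It now suffices to show that every $X\in\g_i$, $i\geq0$, is $B$-linear on $\m$, for then $\g$ is the prolongation of $\m$ over $B$.

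By induction, $\sum_{j<i}\g_j$ is a $B$-module and its bracket with $\m$ is $B$-bilinear. The map $Y=XI-IX$ satisfies $YI=-IY$. Expanding $X[Is,t]-IX[s,t]$ gives $Y[s,t]=[Ys,t]$ for $s,t\in W$. Hence
\[
IY[s,t]=[Ys,It]=Y[s,It]=YI[s,t]=-IY[s,t].
\]
Thus $YV=0$ and $[YW,W]=0$. It follows that $Y=0$, by transitivity if $i>0$ and by nondegeneracy of $\beta$ if $i=0$.
\end{proof}

\section{The classification for $N=1$.}\label{sec:N1}
We conclude with the case of an irreducible module. The two statements below are Theorems 5.1 and 5.2 of \cite{AS1}.

\begin{theorem}\label{N1c}
A complex extended translation algebra with $N=1$ has $n\equiv0,4,5,6,7\pmod8$. For $n=4,7,8$, its maximal transitive prolongation $\g$ is respectively $\fsl(5,\C)$, $\mathrm F_4$, $\mathrm E_6$, graded as in Theorem \ref{complex}. For every other $n$, one has $\g=\m+(\so(V)\oplus\C E\oplus\h_0)$, which is not semisimple.
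\end{theorem}

\begin{theorem}\label{N1r}
A real extended translation algebra with $N=1$ and $\sign V=(p,q)$ has
\[
(p+q,p-q)\not\equiv(1,-1),\ (2,-2),\ (2,0),\ (3,-1)\pmod8 .
\]
If $n\leq2$, then $\sign V$ is $(1,0)$ or $(2,0)$, and the maximal transitive prolongation $\g$ is respectively $\fc_1(\R)$ or $\fc_1(\C)$. If $n\geq3$, then $\g$ is finite dimensional. In the following signatures it is simple, and graded as in Theorem \ref{real}:
\[
\begin{array}{|c|c||c|c|}
\hline
\sign V&\g&\sign V&\g\\
\hline\hline
(3,0),(0,3)&\fsp(1,2)&(7,0)&\mathrm{F\,II}\\
(2,1)&\fsp(3,\R)&(3,4)&\mathrm{F\,I}\\
(2,2)&\fsl(5,\R)&(8,0),(0,8)&\mathrm{E\,IV}\\
(4,0),(0,4)&\fsl(3,\HH)&(7,1)&\mathrm{E\,III}\\
(3,1)&\su(3,3)\text{ or }\su(2,4)&(3,5)&\mathrm{E\,II}\\
(1,3)&\su(2,3)&(4,4)&\mathrm{E\,I}\\
\hline
\end{array}
\]
In signature $(3,1)$, the first algebra occurs for $\epsilon=1$ and the second for $\epsilon=-1$. In every other signature with $n\geq3$, one has $\g=\m+(\so(V)\oplus\R E\oplus\h_0)$, which is not semisimple.
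\end{theorem}

\begin{proof}[Proof of Theorems \ref{N1c} and \ref{N1r}]
The restriction on $n$ in the complex case is Lemma \ref{parity}. In the four excluded real cases, $W\otimes\C$ would be irreducible by (C3) and (C4), contradicting the same lemma. For $n\leq2$ this leaves the signatures $(1,0)$ and $(2,0)$, with $\dim W=2$ and $4$, and Proposition \ref{low} applies. For $n\geq3$, put $N=1$ in Theorems \ref{complex} and \ref{real} and use Theorem \ref{g0}. The dependence on $\epsilon$ in signature $(3,1)$ was found in the proof of Theorem \ref{real}. Finally, $\m+\g_0$ is never semisimple, because $V$ is an abelian ideal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AETW} A.~Ach\'ucarro, J.~M. Evans, P.~K. Townsend and D.~L. Wiltshire, \emph{Super $p$-branes}, Phys. Lett. B \textbf{198} (1987), 441--446.

\bibitem{AC} D.~V. Alekseevsky and V.~Cort\'es, \emph{Classification of $N$-(super)-extended Poincar\'e algebras and bilinear invariants of the spinor representation of $\mathrm{Spin}(p,q)$}, Comm. Math. Phys. \textbf{183} (1997), 477--510.

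\bibitem{Al} B.~N. Allison, \emph{Models of isotropic simple Lie algebras}, Comm. Algebra \textbf{7} (1979), 1835--1875.

\bibitem{AS1} A.~Altomani and A.~Santi, \emph{Tanaka structures modeled on extended Poincar\'e algebras}, Indiana Univ. Math. J. \textbf{63} (2014), 91--117. Cited according to arXiv:1201.0555.

\bibitem{AS2} A.~Altomani and A.~Santi, \emph{Classification of maximal transitive prolongations of super-Poincar\'e algebras}, Adv. Math. \textbf{265} (2014), 60--96. Cited according to arXiv:1212.1826.

\bibitem{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem{Ci} P.~Ciatti, \emph{Scalar products on Clifford modules and pseudo-$H$-type Lie algebras}, Ann. Mat. Pura Appl. \textbf{178} (2000), 1--31.

\bibitem{Co} V.~Cort\'es, \emph{A new construction of homogeneous quaternionic manifolds and related geometric structures}, Mem. Amer. Math. Soc. \textbf{147} (2000), no.~700.

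\bibitem{dWTN} B.~de Wit, A.~K. Tollst\'en and H.~Nicolai, \emph{Locally supersymmetric $D=3$ non-linear sigma models}, Nuclear Phys. B \textbf{392} (1993), 3--38; arXiv:hep-th/9208074.

\bibitem{FGMMV} K.~Furutani, M.~Godoy Molina, I.~Markina, T.~Morimoto and A.~Vasil'ev, \emph{Lie algebras attached to Clifford modules and simple graded Lie algebras}, arXiv:1712.08890.

\bibitem{FM} K.~Furutani and I.~Markina, \emph{Complete classification of $H$-type algebras: I}, arXiv:1512.03469.

\bibitem{Ha} F.~R. Harvey, \emph{Spinors and calibrations}, Academic Press, Boston, 1990.

\bibitem{He} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, New York, 1978.

\bibitem{Ka} A.~Kaplan, \emph{Fundamental solutions for a class of hypoelliptic PDE generated by composition of quadratic forms}, Trans. Amer. Math. Soc. \textbf{258} (1980), 147--153.

\bibitem{KS} A.~Kaplan and M.~Subils, \emph{Parabolic nilradicals of Heisenberg type}, arXiv:1608.02663.

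\bibitem{LM} H.~B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton University Press, Princeton, 1989.

\bibitem{MN} C.~Medori and M.~Nacinovich, \emph{Levi--Tanaka algebras and homogeneous CR manifolds}, Compositio Math. \textbf{109} (1997), 195--250.

\bibitem{Ta} N.~Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. \textbf{10} (1970), 1--82.

\bibitem{VP} A.~Van Proeyen, \emph{Tools for supersymmetry}, arXiv:hep-th/9910030.

\bibitem{Ya} K.~Yamaguchi, \emph{Differential systems associated with simple graded Lie algebras}, Adv. Stud. Pure Math. \textbf{22} (1993), 413--494.

\bibitem{Yt} T.~Yatsui, \emph{On conformal pseudo-subriemannian fundamental graded Lie algebras associated with pseudo $H$-type Lie algebras}, arXiv:1904.06607.

\end{thebibliography}
\end{document}
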